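\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{conj}[subsection]{Conjecture}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\bc}{\mathrm{bc}}

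\title[Theta series, prime denominators and cycle complexity]{Theta series, prime denominators and cycle complexity of arithmetic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergeron, \c{S}eng\"un and Venkatesh conjectured that the second homology of a congruence hyperbolic $3$-manifold is spanned by surfaces of genus polynomial in the volume. They proved this for base-change classes and, conditionally, for Bianchi manifolds whose cuspidal cohomology comes from a single elliptic curve. We give short proofs of both results.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the genus of the surfaces needed to span the second homology of an arithmetic hyperbolic $3$-manifold. The study of torsion growth led Bergeron, \c{S}eng\"un and Venkatesh \cite{BSV} to the following prediction.

\begin{conj}\label{conj}
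Fix an arithmetic hyperbolic $3$-manifold $M_0$. If $M$ is a congruence cover of $M_0$ of volume $V$, then $H_2(M,\R)$ is spanned by immersed surfaces of genus at most $V^C$, where $C$ depends only on $M_0$.
\end{conj}

Our purpose is to give a simpler proof of their central result \cite[Theorem 1.3]{BSV}:

\begin{thm}\label{main}
Let $F$ be an imaginary quadratic field. Conjecture \ref{conj} holds:
\begin{itemize}
\item[(i)] for principal congruence covers $M$ of a manifold $M_0$ attached to a division algebra $D\otimes F$, with $D$ a quaternion algebra over $\Q$, whenever $H^2(M)$ consists of base-change classes;
\item[(ii)] for Bianchi manifolds $X_0(\fn)$ whose cuspidal cohomology is one-dimensional and attached to an elliptic curve $E/F$ of conductor $\fn$, assuming the equivariant BSD conjecture \eqref{eqBSD} and the Frey--Szpiro conjecture.
\end{itemize}
\end{thm}

The two conjectures in (ii) are those assumed in \cite{BSV}. We do not need $E$ to be non-CM, nor $\fn$ to be squarefree as in \cite[\S 7.1]{BSV}.

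In (i) the surfaces are totally geodesic. That such surfaces span the base-change part follows from the theory of distinguished representations; the problem is to bound the area of a spanning set. In \cite{BSV} this is done one automorphic representation at a time, using quantitative multiplicity one and estimates for local matrix coefficients. We use neither. If a cohomology class detects some totally geodesic surface, then its integral over the first surface it detects is the leading coefficient of a theta series of polynomial level. The valence formula says that this coefficient comes early.

In (ii) we keep the plan of \cite{BSV}: periods of the newform are combinations of twisted $L$-values, BSD controls their denominators, and Frey--Szpiro bounds the period of $E$. The simplification is that two column operations make the denominator of a modular symbol a \emph{prime} element. Only characters of one prime conductor then occur, and it is prime both to $\fn$ and to the prime $\ell$ under study. So there are no ramified local integrals, N\'eron models are compared by \'etale base change, and the relevant torsion points lie in the Hilbert class field. The theorems of Ullom, Serre and Masser--W\"ustholz drop out. The surface is built as a level set, which also removes Rankin--Selberg estimates and Gabai's theorem.

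We do add one step. Equivariant BSD, as formulated in \cite{BSV}, determines $L$-values only up to units, so it shows that certain periods are algebraic integers. To conclude that they are not small one needs a rationality statement. This is implicit in \cite{BSV}, and we prove it in \S\ref{size}.

\subsection{Earlier work}
The theta series are those of Kudla and Millson \cite{KM}. The use of modularity to bound generators for a span of special cycles is familiar for Heegner divisors; see \cite{BM,BBFW}. The qualitative spanning statement goes back to Harder, Langlands and Rapoport \cite{HLR}, and we derive it from the same kind of input as \cite{BSV}. Moving a modular symbol to one with prime denominator is a device of Stevens over $\Q$ \cite{Stevens}; here it replaces the denominator avoidance lemma of \cite{BSV}. The description of twists as tensor products is that of \cite{MRS}. Lemma \ref{NV} is a standard first moment computation in the style of Rohrlich \cite{Rohrlich}; a stronger result for prime power conductors is due to Kwon and Sun \cite{KS}. No statement proved in \cite{BSV} is used.

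\section{Arithmetic manifolds}

Let $\OO$, $h$ and $\delta^2$ be the ring of integers, class number and discriminant of $F\subset\C$, and write $\N$ for the norm. Implied constants depend only on $M_0$ unless we say otherwise. We prove bounds of the form $\ll V^C$; the constant is absorbed into the exponent once $V\geq 2$.

Let $D'$ be either the division algebra $D\otimes F$ or $M_2(F)$, and let $\G$ be $D'^\times$ modulo its center, viewed over $\Q$. For a compact open subgroup $K\subset\G(\A_f)$ put
$$X(K)=\G(\Q)\backslash(\HH^3\times\G(\A_f))/K .$$
Its identity component is $(\G(\Q)\cap K)\backslash\HH^3$.

\subsection{The compact case}\label{compact}
Fix $K=\prod K_v$, hyperspecial where $D'$ splits and small enough that $X(K)$ is a manifold. For $\fn$ prime to the discriminant of $D'$, let $K(\fn)\subset K$ be the principal congruence subgroup, and let $Y(\fn)$ be the identity component of $X(K(\fn))$. By strong approximation its volume is $\gg\N\fn$.

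By Matsushima's formula and multiplicity one,
\begin{equation}\label{mats}
\varinjlim_K H^2(X(K),\C)=\bigoplus_\sigma\sigma_f .
\end{equation}
Here $\sigma$ runs over the automorphic representations of $\G$ whose archimedean component is the infinite-dimensional one with cohomology, and the $\sigma_f$ are irreducible and pairwise distinct. We call $\sigma$ \emph{base change} if its Jacquet--Langlands transfer is a twist of the base change of a cuspidal representation of $\GL_2/\Q$. The subspace $H_2^{\bc}(X(K))$ is the annihilator of all the other $\sigma_f^K$, and $H_2^{\bc}(Y(\fn))$ is its intersection with $H_2(Y(\fn),\C)$. The hypothesis of (i) says that this is all of $H_2(Y(\fn),\C)$.

\subsection{The Bianchi case}
Here $X_0(\fn)=X(K_0(\fn))$, where $K_0(\fn)\subset\PGL_2(\widehat\OO)$ consists of the matrices that are upper triangular modulo $\fn$. Its volume is $\gg\N\fn$. It may be an orbifold, in which case immersions are meant in the orbifold sense. Cuspidal cohomology is the image $H^1_!$ of $H^1_c$ in $H^1$.

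\section{Base-change classes and theta series}

Part (i) of Theorem \ref{main} is a special case of the following.

\begin{thm}\label{Tbc}
Let $M=Y(\fn)=\Gamma\backslash\HH^3$ have volume $V$. Then $H_2^{\bc}(M)$ is spanned by closed immersed totally geodesic surfaces of genus $\ll V^9$.
\end{thm}

\subsection{Special surfaces}\label{special}
Let $g\mapsto\bar g$ be Galois conjugation on $D'=D\otimes F$, and let $g\mapsto g^*$ be its composite with the main involution. Put $U=\{x\in D':x^*=x\}$. For a suitable choice of sign, $q=\pm\Nrd$ is a rational quadratic form of signature $(3,1)$ on $U$. The action $x\mapsto gxg^*$ identifies the norm one group $\G^1$ of $D'$ with $\mathrm{Spin}(U)$, and $\HH^3$ with the space of negative lines in $U_\R$.

A vector $x\in U$ with $q(x)>0$ defines a plane $\HH_x\subset\HH^3$, consisting of the lines orthogonal to $x$ and cooriented by $x$. Its stabilizer $\mathbf H_x\subset\G^1$ is the norm one group of
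$$D_x=\{g\in D':x\bar gx^{-1}=g\},$$
an indefinite $\Q$-form of $D'$. By Skolem--Noether and Hilbert 90, every indefinite $\Q$-form of $D'$ is some $D_x$. Let $\Sigma_x\to M$ be the quotient of $\HH_x$ by the stabilizer of this cooriented plane in $\Gamma$.

Fix a lattice $\Lambda\subset U$ on which $q$ is integral, and write $(x,y)=q(x+y)-q(x)-q(y)$. Let $K[N]\subset\G^1(\A_f)$ be the group of elements that preserve $\Lambda\otimes\widehat\Z$ and act trivially on it modulo $N$. Put $\Gamma[N]=\G^1(\Q)\cap K[N]$. Since $\G^1\to\G$ factors through $\SO(U)$, the image of $\Gamma[N]$ lies in $\Gamma$ when $N$ is a suitable fixed multiple of $\N\fn$. For this $N$ we have $N\ll V$.

The area of $\Sigma_x$ is easy to bound. Fix a compact set $\mathcal F$ whose $\Gamma[1]$-translates cover $\HH^3$. A vector $y$ for which $\HH_y$ meets $\mathcal F$ has Euclidean length $\ll q(y)^{1/2}$, so $\Lambda$ contains $\ll q(x)^2$ such vectors with $q(y)=q(x)$. Since $M$ is covered by $\ll V$ translates of $\mathcal F$ under $\Gamma[1]$, the surface $\Sigma_x$ is closed, and Gauss--Bonnet gives
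\begin{equation}\label{area}
\operatorname{genus}(\Sigma_x)\ll\operatorname{area}(\Sigma_x)\ll V q(x)^2\qquad(x\in\Lambda).
\end{equation}

A Fourier coefficient of a theta series is a sum over all vectors of given norm in a congruence class. The next lemma shows that the primitive ones define a single surface, however divisible the norm may be.

\begin{lem}\label{orbit}
There is an integer $N_0$, depending only on $\Lambda$, with the following property. If $x,y\in\Lambda$ are primitive, $q(x)=q(y)>0$ and $x\equiv y\pmod{N_0N\Lambda}$, then $y\in\Gamma[N]x$.
\end{lem}

\begin{proof}
Choose a multiple $\Delta$ of $12\operatorname{disc}\Lambda$ such that, for every $p$ and every primitive $y\in\Lambda_p$, there is $w\in\Lambda_p$ for which $q(w)(w,y)$ divides $\Delta$ in $\Z_p$. This is possible. If $p\nmid 6\operatorname{disc}\Lambda$, the cubic form $w\mapsto q(w)(w,y)$ is nonzero modulo $p>3$ and so takes a unit value. At the remaining primes we use compactness. Put $N_0=\Delta^4$. We first find $g=(g_p)\in K[N]$ with $gx=y$.

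Suppose $p\mid N_0N$. Take $w$ as above, and write $s_w$ for the reflection in $w$. Put $\lambda=(w,y)/q(w)$ and $v=w+(x-y)/\lambda$. Then $v\equiv w\pmod{\Delta^3N}$ and $x-s_wy=\lambda v$. As $x$ and $s_wy$ have the same norm, $s_vx=s_wy$, so $s_ws_v$ carries $x$ to $y$. The endomorphism $s_v-s_w$ of $\Lambda_p$ is divisible by $\Delta N$, and $\Delta s_w$ is integral; hence $s_ws_v\equiv1\pmod N$. Finally $q(v)/q(w)\equiv1\pmod{\Delta^2N}$ is a square in $\Z_p$, so $s_ws_v$ lifts to an element $g_p$ of the spin group.

Suppose $p\nmid N_0N$. By Witt's theorem for unimodular lattices, an isometry of $\Lambda_p$ carries $x$ to $y$. The vector $x$ lies in a unimodular sublattice of rank two. The orthogonal complement of that sublattice represents every unit, so reflections fixing $x$ can be used to make the determinant and spinor norm trivial. This gives $g_p$.

By Witt's theorem over $\Q$, an element of $\SO(U)(\Q)$ carries $x$ to $y$. The spinor norm on $\SO(x^\perp)=D_x^\times/\Q^\times$ is the reduced norm, which is onto because $D_x$ is indefinite. So there is $\gamma\in\G^1(\Q)$ with $\gamma x=y$. Then $\gamma^{-1}g\in\mathbf H_x(\A_f)$, and strong approximation gives $\gamma'\in\mathbf H_x(\Q)\cap\gamma^{-1}K[N]$. The element $\gamma\gamma'\in\Gamma[N]$ carries $x$ to $y$.
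\end{proof}

\begin{prop}\label{sturm}
The span of all the classes $[\Sigma_x]$ is spanned by those with $x\in\Lambda$ and $q(x)\ll N^4$.
\end{prop}

\begin{proof}
Let $\alpha$ be a closed $2$-form on $M$ with nonzero integral over some $\Sigma_x$, and choose such an $x\in\Lambda$ with $q(x)$ minimal. In particular $x$ is primitive. It suffices to show that $q(x)\ll N^4$.

Put $n=N_0N$, and let $l$ be the level of $\Lambda$. The theorem of Kudla and Millson \cite[Theorems 1 and 2]{KM}, applied to the coset $x+n\Lambda$, says that
$$\theta(\tau)=\sum_{\substack{y\in\Gamma[n]\backslash(x+n\Lambda)\\ q(y)>0}}\Big(\int_{\Gamma[n]_y\backslash\HH_y}\alpha\Big)e^{2\pi i q(y)\tau}$$
is a holomorphic modular form of weight $2$ for $\Gamma_1(ln^2)\subset\SL_2(\Z)$. (The level is that of the lattice $n\Lambda$.)

Each integral is a positive multiple of $\int_{\Sigma_y}\alpha$. By minimality it vanishes if $q(y)<q(x)$, and also if $q(y)=q(x)$ and $y$ is imprimitive. For the remaining $y$ with $q(y)=q(x)$, Lemma \ref{orbit} gives $\Sigma_y=\Sigma_x$. So $\theta$ vanishes at $\infty$ to order exactly $q(x)$. The valence formula yields
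$$q(x)\leq\tfrac16[\SL_2(\Z):\Gamma_1(ln^2)]\ll N^4.\qedhere$$
\end{proof}

In view of \eqref{area}, Theorem \ref{Tbc} is reduced to the purely qualitative Proposition \ref{span} below.

\subsection{Distinguished representations}
Let $D_1$ be a quaternion algebra over $\Q$. A cuspidal representation of $(D_1\otimes\A_F)^\times$, with central character trivial on $\A^\times$, is \emph{distinguished} if the integral over $\A^\times D_1^\times\backslash(D_1\otimes\A)^\times$ is nonzero on it. We use three known facts about a cuspidal representation $\pi$ of $\GL_2(\A_F)$ with central character trivial on $\A^\times$.
\begin{itemize}
\item[(a)] It is distinguished if and only if its partial Asai $L$-function has a pole at $s=1$ \cite{Flicker,FZ}.
\item[(b)] If it is distinguished, it is a twist of a base change \cite[Theorem 3.1]{AP}.
\item[(c)] Let $\pi$ be the transfer of a representation $\pi'$ of $(D_1\otimes\A_F)^\times$. If $\pi'$ is distinguished, so is $\pi$. The converse holds provided that, at each place $p$ ramified in $D_1$ and nonsplit in $F$, the component $\pi_p$ is not induced from two characters trivial on $\Q_p^\times$ (\cite[Theorem 0.2]{FH}; see also \cite{Lu}).
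\end{itemize}

\begin{prop}\label{span}
The classes $[\Sigma_x]$ span $H_2^{\bc}(M)$.
\end{prop}

\begin{proof}
Call the images of the planes $\HH_x\times\{g\}$ in the manifolds $X(K)$ \emph{special}. As $\G(\Q)$ permutes the planes $\HH_x$, the special surfaces in $M$ are the $\Sigma_x$. The classes in \eqref{mats} that vanish on all special surfaces form a $\G(\A_f)$-submodule, hence a sum of certain $\sigma_f$. We must show that $\sigma_f$ occurs in it if and only if $\sigma$ is not base change.

Let $P_x$ be integration over $\mathbf H_x(\Q)\backslash\mathbf H_x(\A)$. Let $\alpha\in\sigma_f$, viewed as a harmonic form and restricted to $\HH^3\times\{1\}$. By strong approximation, applying $P_x$ to the $\G(\R)$-translates of the coefficients of $\alpha$ produces the coefficients of
$$\bar\alpha=\int_{\Gamma'\backslash\mathbf H_x(\R)}g^*\alpha\,dg,$$
where $\Gamma'\subset\mathbf H_x(\Q)$ is a suitable congruence subgroup. This is a closed $\mathbf H_x(\R)$-invariant $2$-form on $\HH^3$. Invariance makes it a function of the signed distance to $\HH_x$ times the pullback of the area form of $\HH_x$. Closedness makes that function constant. Thus $\bar\alpha=0$ if and only if $\int_{\Gamma'\backslash\HH_x}\alpha=0$. Since $\sigma_\infty$ is irreducible, we conclude that $\sigma_f$ vanishes on all special surfaces if and only if every $P_x$ vanishes on $\sigma$.

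By Fourier analysis along the reduced norm, $P_x$ is nonzero on $\sigma$ if and only if some twist of $\sigma$ is distinguished with respect to $D_x$. In that case $\sigma$ is base change, by (c) and (b).

Conversely, let the transfer of $\sigma$ be a twist of $\mathrm{BC}(\pi_0)$. Let $\omega_0$ be the central character of $\pi_0$, and let $\eta$ be the quadratic character of $F/\Q$. Extend $\omega_0^{-1}\eta$ to an idele class character $\nu$ of $F$, and put $\pi=\mathrm{BC}(\pi_0)\otimes\nu$. Its Asai $L$-function is $\zeta(s)L(s,\mathrm{Ad}\,\pi_0\otimes\eta)$. The second factor does not vanish at $s=1$, so $\pi$ is distinguished by (a).

Since $\pi$ is cuspidal, $\pi_0\not\simeq\pi_0\otimes\eta$. So there is an inert prime $p$, unramified for $\pi_0$ and $\nu$, at which the Satake parameters of $\pi_0$ satisfy $\beta_1\neq-\beta_2$. Those of $\pi_p$ are $-(\beta_1/\beta_2)^{\pm1}\neq1$, so the proviso in (c) holds at $p$. Let $D_1$ be the indefinite algebra ramified at the split primes that ramify in $D$, and also at $p$ if their number is odd. Then $D_1\otimes F\simeq D'$, so $D_1$ is some $D_x$. By (c), a twist of $\sigma$ is distinguished with respect to $D_x$.
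\end{proof}

\section{The Bianchi case}

\subsection{The statement}
Suppose that $H^1_!(X_0(\fn),\C)$ is spanned by a cuspidal harmonic form $\omega$ whose $L$-function is $L(s,E)=\sum a(\fm)\N\fm^{-s}$, where $E/F$ has conductor $\fn$. We normalize $L$-functions so that the central point is $s=1$.

Let $\mathcal E$ be the N\'eron model of $E$. Both $H_1(E(\C),\Z)$ and $\Lie\mathcal E$ are lattices in $\Lie E(\C)$. Let $\Omega_E$ be the covolume of the first divided by that of the second.

\begin{thm}\label{Tbianchi}
Assume the equivariant BSD conjecture \eqref{eqBSD} for $E$. Then $H_2(X_0(\fn),\R)$ is spanned by closed immersed surfaces of genus $\ll(\N\fn)^{18}(1+\Omega_E^{-1})$.
\end{thm}

Up to a constant, $\Omega_E^{-1}$ is $e^{2h_{\rm Fal}(E)}$, where $h_{\rm Fal}$ is the Faltings height of $E/F$. The Frey--Szpiro conjecture \cite[F.3.2]{HS} gives $h_{\rm Fal}(E)\leq c\log\N\fn+c'$ with constants depending on $F$. So Theorem \ref{Tbianchi} implies part (ii) of Theorem \ref{main}.

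Put $m=12\N\fn$. Let $F_1$ be the Hilbert class field of $F$, and let $T$ be the order of $E(F_1)_{\rm tors}$. Reducing modulo primes above the two smallest rational primes not dividing $m$, which are $O(\log m)$, we get
\begin{equation}\label{tors}
T\ll(\log m)^{4h}\ll m^{1/2}.
\end{equation}
Write $\overline\Z$ for the ring of algebraic integers, and use a subscript $(\ell)$ for localization at a rational prime $\ell$. All that we need from BSD is the following, proved in \S\ref{BSDsec}.

\begin{prop}\label{BSD}
Assume \eqref{eqBSD}. Let $\fq$ be a prime of $F$ not dividing $\ell\fn$, and let $\psi$ be a ray class character modulo $\fq$ of order $n$. Then
$$T^2L(1,E,\psi)\in\Omega_E\overline\Z_{(\ell)}\qquad\text{and}\qquad L(1,E,\psi)^n\in\Omega_E^n\,\Q(\psi).$$
\end{prop}

\subsection{Modular symbols}
Put $e(z)=\exp(2\pi i\operatorname{Tr}_{\C/\R}(z/\delta))$, which is trivial on $\OO$. Use coordinates $(z,t)$ on the upper half-space $\HH^3\times\{1\}$. After scaling $\omega$, its vertical component has the Fourier expansion
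\begin{equation}\label{fourier}
\sum_{0\neq\xi\in\OO}\frac{a(\xi\OO)}{\N\xi}\,e(\xi z)\,W(|\xi|t)\,\frac{dt}{t},
\end{equation}
where $W(t)$ is the multiple of $t^2K_0(4\pi t/|\delta|)$ with $\int_0^\infty W(t)\,dt/t=1$; see \cite[Theorem 6.1]{Hida} or \cite[\S1.2]{Williams}. Taking Mellin transforms we find, for $x\in F$ and in the sense of analytic continuation,
\begin{equation}\label{mellin}
\int_x^\infty\omega=\sum_{0\neq\xi\in\OO}a(\xi\OO)\,e(\xi x)\,\N\xi^{-s}\Big|_{s=1}.
\end{equation}

We work with the torsion-free group
$$\Gamma=\Gamma_1(m)=\{\gamma\in\SL_2(\OO):\gamma\text{ has bottom row }\equiv(0,1)\bmod m\}.$$
The manifold $\Gamma\backslash\HH^3$ covers the identity component of $X_0(\fn)$. The period $\Phi(\gamma)=\int_x^{\gamma x}\omega$ is independent of the point or cusp $x$, and defines a homomorphism $\Gamma\to\C$ that kills unipotent elements. The class of $\omega$ spans the rationally defined line $H^1_!$, and $\omega$ is nonzero on the identity component by \eqref{fourier}. Hence
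$$\Phi(\Gamma)=\Omega\Z\quad\text{for some }\Omega\neq0 .$$
Our task is to bound $|\Omega|$ from below.

\begin{lem}\label{prime}
Let $\gamma\in\Gamma$ and let $\ell$ be a prime. There is $\gamma'\in\Gamma$ with $\Phi(\gamma')=\Phi(\gamma)$ whose lower right entry generates a prime ideal $\fq\nmid\ell m$ with $v_\ell(\N\fq-1)=v_\ell(2m)$.
\end{lem}

\begin{proof}
Let $(c,d)$ be the bottom row of $\gamma$. Right multiplication by unipotent elements of $\Gamma$ does not change $\Phi(\gamma)$. It lets us add multiples of $md$ to $c$, and multiples of $c$ to $d$. As $c/m$ and $d$ are coprime, the first operation can make $c/m$ nonzero and prime to $\ell$.

Put $d_0=1+m$ if $\ell\mid m$, and $d_0=2$ otherwise. Since $12\mid m$, we have $v_\ell(d_0^2-1)=v_\ell(2m)$ in both cases. Also $d-d_0\in m\OO_{(\ell)}=c\OO_{(\ell)}$. So the second operation can make $d\equiv d_0\pmod{\ell^k}$, where $k=v_\ell(2m)+1$. Now $d$ is prime to $c\ell$. By Dirichlet's theorem for $F$, its class modulo $c\ell^k$ contains a generator of a prime ideal $\fq$, and we apply the second operation once more. Then $\N\fq\equiv d_0^2\pmod{\ell^k}$.
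\end{proof}

\begin{prop}\label{integral}
The number $2mhT^2\,\Omega/\Omega_E$ is an algebraic integer.
\end{prop}

\begin{proof}
Fix $\ell$. By Lemma \ref{prime}, $\Omega=\Phi(\gamma)$ for some $\gamma=\left(\begin{smallmatrix}*&b\\c&d\end{smallmatrix}\right)$ with $\fq=d\OO$ as in the lemma. By \eqref{mellin},
$$\Omega=\int_0^{b/d}\omega=\sum_\fm a(\fm)g(\fm)\N\fm^{-s}\Big|_{s=1},\qquad g(\fm)=\sum_{\xi\OO=\fm}\big(1-e(\xi b/d)\big).$$
The function $g$ takes values in $\overline\Z$ and vanishes on multiples of $\fq$. On the other ideals it factors through the ray class group $C_\fq$, whose order divides $h(\N\fq-1)$.

Expand $g$ in characters $\psi$ of $C_\fq$. We find that $h(\N\fq-1)\Omega$ is a $\overline\Z$-linear combination of the values $L(1,E,\psi)$ with their Euler factors at $\fq$ removed. Removing this factor multiplies the value by an element of $\overline\Z[1/\N\fq]\subset\overline\Z_{(\ell)}$. Proposition \ref{BSD} now gives $2mhT^2\Omega\in\Omega_E\overline\Z_{(\ell)}$, and $\ell$ was arbitrary.
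\end{proof}

\subsection{From integrality to size}\label{size}
We show that a power of $r=|\Omega|/\Omega_E$ is rational. Let $\psi$ have prime conductor $\fq=d\OO\nmid\fn$ and order $n$, and put
$$\tau(\psi)=\sum_{x\in(\OO/\fq)^\times}\psi(x\OO)e(x/d),$$
so that $|\tau(\psi)|^2=\N\fq$. Birch's formula expresses $|\OO^\times|\tau(\bar\psi)L(1,E,\psi)$ as a $\Z[\psi]$-linear combination of integrals of $\omega$ between cusps of $X_0(\fn)$; see \cite[\S8]{Hida} or \cite[\S1.2.3]{Williams}. By the Manin--Drinfeld principle, these integrals lie in $\Omega\Q$. Hence $|L(1,E,\psi)|^2\in|\Omega|^2\Q(\psi)$.

If $L(1,E,\psi)\neq0$, comparison with the second part of Proposition \ref{BSD} shows that $r^{2n}\in\Q(\mu_n)$. Lemma \ref{NV} below provides two such characters of coprime orders $n$ and $n'$. Therefore
$$r^{2nn'}\in\Q(\mu_n)\cap\Q(\mu_{n'})=\Q .$$
By Proposition \ref{integral}, $(2mhT^2r)^{2nn'}$ is then a positive integer. With \eqref{tors} we obtain
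\begin{equation}\label{lower}
|\Omega|^{-1}\leq 2mhT^2\,\Omega_E^{-1}\ll m^2\,\Omega_E^{-1}.
\end{equation}

\begin{lem}\label{NV}
For every $k\geq1$ there is a character $\psi$, of order prime to $k$ and of principal prime conductor not dividing $\fn$, with $L(1,E,\psi)\neq0$.
\end{lem}

\begin{proof}
In this proof constants may depend on $E$ and $k$, and we may assume $4\mid k$. Let $\fq=d\OO$ be a prime with $d\equiv1+k\pmod{k^3}$, and let $Q=\N\fq\to\infty$. Let $P\subset C_\fq$ be the product of the Sylow subgroups at the primes dividing $k$. Its order divides $2kh$. The characters trivial on $P$ have order prime to $k$, and there are $\asymp Q$ of them. For ramified $\psi$, the approximate functional equation \cite[Theorem 5.3]{IK} reads
$$L(1,E,\psi)=\sum_\fm\frac{a(\fm)\psi(\fm)}{\N\fm}w_1\Big(\frac{\N\fm}{Q^{3/2}}\Big)\pm\frac{\psi(\fn)\tau(\psi)^2}{Q}\sum_\fm\frac{a(\fm)\bar\psi(\fm)}{\N\fm}w_2\Big(\frac{\N\fm}{Q^{1/2}}\Big).$$
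The sign and the functions $w_i$ are fixed; the $w_i$ are bounded and decay rapidly, and $w_1(0)=1$. Recall that $a(\fm)\ll\N\fm^{1/2+\varepsilon}$. Average the right side over all $\psi$ trivial on $P$. The at most $h$ unramified characters contribute $O(Q^{-1/4+\varepsilon})$.

In the first sum only ideals with class in $P$ survive. Those with norm at most $Y$ number $O(1+Y/Q)$. Those other than $\OO$ have norm $\gg Q^{1/(2kh)}$, because $\fm^{2kh}$ has a generator congruent to $1$ modulo $\fq$. So the first sum averages to $1+o(1)$.

The average of $\psi(\fn)\bar\psi(\fm)\tau(\psi)^2$ is a sum of at most $6|P|$ Kloosterman sums over $\OO/\fq$, and so is $O(Q^{1/2})$ by Weil's bound. The second sum therefore contributes $O(Q^{-1/4+\varepsilon})$, and the whole average tends to $1$.
\end{proof}

\subsection{Proof of Theorem \ref{Tbianchi}}
Let $f$ be the primitive of $\operatorname{Re}(\omega/\Omega)$ on $\HH^3$ that vanishes at $\infty$. Then $f(\gamma p)-f(p)\in\Z$ for $\gamma\in\Gamma$. Since $a(\fm)\ll\N\fm$, integrating \eqref{fourier} gives
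\begin{equation}\label{fbound}
|f(z,t)|\ll|\Omega|^{-1}t^{-2}.
\end{equation}

Triangulate a compact core of $\Gamma_1(12)\backslash\HH^3$ once and for all, and lift the triangulation to $\Gamma\backslash\HH^3$. It has $\nu\ll m^4$ tetrahedra. A coset in $\Gamma\backslash\SL_2(\OO)$ is determined by its bottom row modulo $m$, and has a representative with $|c|,|d|\ll m^2$. (Choose $c\neq0$ of size $O(m)$, choose $d$ prime to $c$ by the Chinese remainder theorem, and reduce $d$ modulo $mc$.) So every edge has a lift to $\HH^3$ at height $t\gg m^{-4}$. By \eqref{fbound}, the integral cocycle
$$[p,p']\longmapsto\lfloor f(p')\rfloor-\lfloor f(p)\rfloor,$$
which represents $\omega/\Omega$, is bounded by some $\beta\ll1+m^8|\Omega|^{-1}$.

As $\Phi$ kills unipotents, on each boundary torus this cocycle is the coboundary of an integer function of size $O(\nu\beta)$. Extend these functions by zero and subtract the coboundary. We get a cocycle of size $O(\nu\beta)$ that vanishes on the boundary. It defines a map to $\R/\Z$ that is affine on simplices and sends the vertices and the boundary to $0$. The preimage $\Sigma$ of $1/2$ is a closed cooriented embedded surface dual to $\omega/\Omega$, made of $O(\nu^2\beta)$ triangles and quadrilaterals. By \eqref{lower}, its components have genus
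$$\ll\nu^2\beta\ll m^{18}(1+\Omega_E^{-1}).$$

Finally, under Poincar\'e duality $H_2(X_0(\fn),\R)=H^1_c(X_0(\fn),\R)$. The image of $\Sigma$ maps to a nonzero multiple of $\omega$, which spans $H^1_!$. The kernel of $H^1_c\to H^1_!$ is spanned by the cusp cross-sections, and these are covered by tori. \qed

\section{Equivariant BSD and the proof of Proposition \ref{BSD}}\label{BSDsec}

\subsection{The conjecture}
Let $\psi$ be a ray class character of order $n$. It cuts out a cyclic extension $F_\psi\subset\C$ of $F$ with group $\mu=\langle\zeta\rangle$. Let $\phi_n$ be the cyclotomic polynomial and put $S=\Z[\mu]/\phi_n(\zeta)$, so that $\psi$ embeds $S$ in $\C$. Set
$$A=\Res_{F_\psi/\Q}E,\qquad B=\ker(\phi_n(\zeta):A\to A)^0,$$
and let $\mathcal B$ be the N\'eron model of $B$ over $\Z$. The space $\Lie B(\R)$ is free of rank two over $S_\R=S\otimes\R$. It contains two $S$-lattices, $\Lie\mathcal B$ and $\Lambda_B=H_1(B(\R)^0,\Z)$. Define the invertible $S$-submodule $\mathcal P\subset S_\R$ by
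$$\textstyle\bigwedge^2_S\Lambda_B=\mathcal P\cdot\bigwedge^2_S\Lie\mathcal B .$$

Write $[Z]$ for the order ideal of a finite $S$-module $Z$; it contains the integer $|Z|$. The conjecture of \cite[\S8.7]{BSV} says that $L(1,E,\psi)=0$ if $B(\Q)$ is infinite, and that otherwise
\begin{equation}\label{eqBSD}
L(1,E,\psi)\,\psi(S)=\psi\left(\frac{[\mathrm{Sha}(B)]\prod_v[c_v(B)]}{[B(\Q)]\,[\hat B(\Q)]}\,\mathcal P\right),
\end{equation}
where the $c_v(B)$ are the component groups and $\hat B$ is the dual variety.

In \cite{BSV} the factor $\mathcal P$ appears as the $S_\R$-determinant of the period map between two lattices $\Omega^1_{\mathcal B}$ and $H^1_+$. It is computed on free submodules of finite index and corrected by the order ideals of the quotients. Those lattices are the $\Z$-duals of $\Lie\mathcal B$ and $\Lambda_B$, and the period map is the transpose of the identity of $\Lie B(\R)$, so the two descriptions agree. Conventions that exchange $\psi$ and $\bar\psi$ do not affect what follows. We use only this consequence of \eqref{eqBSD}: if $L(1,E,\psi)\neq0$, then $B(\Q)$ is finite and
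\begin{equation}\label{weak}
|B(\Q)|\,|\hat B(\Q)|\,L(1,E,\psi)\in\psi(\mathcal P).
\end{equation}
From now on $\psi$, $\fq$ and $\ell$ are as in Proposition \ref{BSD}, and we may assume $L(1,E,\psi)\neq0$.

\subsection{Torsion}\label{torsion}
The kernel $I$ of $\phi_n(\zeta)$ on $\Z[\mu]$ is generated by the value at $\zeta$ of the polynomial $(X^n-1)/\phi_n(X)$, and $I\simeq S$. This generator defines a map $A\to B$ that is onto on $H_1$, because $H_1(A(\C),\Z)$ is free over $\Z[\mu]$. So its kernel is connected, and $\hat B$ embeds in $\hat A\simeq A$. Thus $B(\Q)$ and $\hat B(\Q)$ both embed in $E(F_\psi)_{\rm tors}$.

The $\ell$-power torsion of $E$ is unramified at $\fq$, and $F_\psi/F$ is abelian and unramified away from $\fq$. Hence $E(F_\psi)[\ell^\infty]\subset E(F_1)$. It follows that the $\ell$-part of $|B(\Q)||\hat B(\Q)|$ divides $T^2$.

\subsection{The period}
We have $B=\Res_{F/\Q}B_0$, where $B_0\subset\Res_{F_\psi/F}E$ is the corresponding abelian subvariety. Over $F_\psi$ the variety $\Res_{F_\psi/F}E$ becomes $E\otimes\Z[\mu]$, and $B_0$ becomes $E\otimes I\simeq E\otimes S$. The Galois group changes this last identification by $n$-th roots of unity in $S$. Therefore
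$$\Lie B(\R)=\Lie E(\C)\otimes S,\qquad\Lambda_B=H_1(E(\C),\Z)\otimes S .$$

N\'eron models commute with Weil restriction and with \'etale base change \cite[\S\S7.6, 7.2]{BLR}. The first fact identifies $\Lie\mathcal B$ with the Lie algebra of the N\'eron model of $B_0$. The ring $\OO'=(\OO_{F_\psi})_{(\ell)}$ is \'etale over $\OO_{(\ell)}$, so the second gives
$$\Lie\mathcal B\otimes_\OO\OO'=(\Lie\mathcal E\otimes_\OO\OO')\otimes S .$$
By faithfully flat descent, $(\Lie\mathcal B)_{(\ell)}$ is an invertible module over the semilocal ring $\OO_{(\ell)}\otimes S$, and so is free of rank one. Comparing generators, we find
$$(\Lie\mathcal B)_{(\ell)}=u\cdot(\Lie\mathcal E\otimes S)_{(\ell)}\quad\text{for some }u\in(\OO'\otimes S)^\times .$$
Both generators are rational over $F$, on $B_0$ and on $E\otimes S$ respectively. So the Galois group multiplies $u$ by $n$-th roots of unity in $S$, and $u^n\in F\otimes S$.

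Multiplication by $u\in\C\otimes S$ has $S_\R$-determinant $u\bar u$, where the bar acts on the factor $\C$. By the definition of $\Omega_E$,
$$\mathcal P_{(\ell)}=\Omega_E\,(u\bar u)^{-1}S_{(\ell)} .$$
The number $\psi(u\bar u)$ is a unit of $\overline\Z_{(\ell)}$, and its $n$-th power lies in $\Q(\psi)$. Together with \eqref{weak} and \S\ref{torsion}, these two facts give the two assertions of Proposition \ref{BSD}. \qed

\end{document}
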